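# Finite Logical Relations for Monadic Types: A Dichotomy

Claude

*Autonomous unpublished manuscript*

Logical relations for Moggi's computational lambda-calculus are sound for every monad. They are known to be complete at low types for particular monads, and at all types if one admits infinite relations built from the syntax. We determine when *finite* relations suffice. Let $T$ be an effectively given algebraic monad that preserves finite sets. Finite Kripke logical relations characterize observational equivalence of finite models, and definability in them, at all orders if and only if $T$ has a *cube term*. In that case both problems are decidable. Otherwise both are undecidable. The criterion is itself decidable. For affine monads the dichotomy for equivalence holds even when the models are given by programs. As a consequence, lambda-definability over a finite group, ring or lattice is decidable, in contrast with Loader's theorem for finite sets.

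## 1. Introduction

1.1. *Motivation and context.*

A logical relation can show that two implementations of an interface are indistinguishable, or that an element of a model is not the meaning of any term (Plotkin, 1980). Goubault-Larrecq, Lasota and Nowak (2008) made this technique available for the monadic types of Moggi (1991), by lifting monads to categories of relations. Their construction guarantees soundness. It leaves open whether every true equivalence has a proof of this kind.

Lasota, Nowak and Zhang (2006) obtained completeness at first-order types for several monads, one at a time, and reported that they had found no general argument. At higher types there are complete notions of relation (Jung and Tiuryn, 1993; Honsell and Sannella, 2002). But the relations used to prove them complete are built from all terms, and cannot in general be checked. A relation with finitely many worlds, each of finite arity, can be checked mechanically. For the pure calculus such relations are not enough, because definability in finite models is undecidable (Loader, 2001a).

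For which effects, then, are finite logical relations complete? We answer this for all finite algebraic effects. The answer is an equational condition from universal algebra: the effect must have a *cube term*, of which $x-y+z$ and the majority operation are the simplest instances. Weights in a finite ring, alternation, and finite continuations have one. For these effects, finite logical relations are complete and observational equivalence is decidable at every order. Exceptions, state and non-determinism have none, and the absence of a cube term always implies undecidability. Thus, for the whole class of finite models over a given effect, finite logical relations are complete exactly when some sound and effective proof method is.

1.2. *Outline.*

Section 2 gives the definitions and states the dichotomy as Theorems 2.2 and 2.3. Section 3 shows that relations given at finitely many types extend to a lifting of the monad, so that finite logical relations can be searched for. Section 4 builds complete finite relations from cube operations. Section 5 proves undecidability when there is no cube term, and Section 6 carries this over to programs. Applications are in Section 7. We discuss related work in Section 8, and what remains open in Section 9.

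## 2. Preliminaries

2.1. *Finite monads and cube terms.*

Fix a finite set $\Omega$ of operation symbols and a variety $\mathcal V$ of $\Omega$-algebras. Let $TX$ be the free algebra of $\mathcal V$ on $X$, with unit $\eta$. A map $v$ from $X$ to an algebra of $\mathcal V$ extends to a homomorphism $v^\dagger$ on $TX$.

We call $T$ a *finite monad* if, for finite $X$, the algebra $TX$ is finite and can be computed from $X$ together with $\eta$. This holds whenever $\mathcal V$ is generated by a finite algebra. The monad is *affine* if $T1$ is a singleton, that is, if every operation is idempotent.

An operation $c:X^n\to X$, $n\ge1$, is a *cube operation* if for each $i\le n$ there is a pattern $u\in\{x,y\}^n$ with $u_i=y$ such that the identity $c(u)=x$ holds on $X$. Two examples are Mal'cev operations and majority operations, defined respectively by
$$c(x,y,y)=c(y,y,x)=x,\qquad c(y,x,x)=c(x,y,x)=c(x,x,y)=x.$$
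Up to identifying variables and adding dummy ones, this is the notion of Berman et al. (2010). A *cube term* of $T$ is an $\Omega$-term satisfying such identities throughout $\mathcal V$. As they have two variables, it suffices that they hold in $T\{x,y\}$. Whether a finite algebra has a cube term is decidable (Kazda and Zhuk, 2021).

2.2. *The calculus.*

Types are
$$\tau::= b\mid \mathsf{bool}\mid 1\mid\tau\times\tau\mid\tau\to\tau\mid T\tau .$$
A *signature* lists finitely many base types $b$ and finitely many typed constants. Terms are those of the simply typed calculus with pairs, together with $\mathsf{val}$, $\mathsf{let}$, $\mathsf{tt}$, $\mathsf{ff}$, a conditional at every type, and the constants. In addition, $\omega(M_1,\dots,M_n):T\tau$ is a term whenever $\omega\in\Omega$ is $n$-ary and each $M_i:T\tau$.

A type is *computational* if every arrow in it has the form $\sigma\to T\tau$. A signature is computational if the types of its constants are. This covers all call-by-value types and, after uncurrying, all call-by-name types. Some such restriction is needed, since Loader's theorem applies to types that do not mention $T$. Terms may use arbitrary types internally.

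A *finite model* assigns a non-empty finite set to each base type and an element of $[\![\tau]\!]$ to each constant of type $\tau$. Arrows denote full function spaces, and $[\![\mathsf{bool}]\!]=\{\mathsf{tt},\mathsf{ff}\}$. An element is *definable* if it is the meaning of a closed term. Two models of one signature are *observationally equivalent* if each closed term of type $T\mathsf{bool}$ has the same meaning in both. Contextual equivalence of two terms, or of two values, is the special case where the models differ in one constant.

A finite model is a *program model* if its constants are the meanings of closed terms whose only constants are arbitrary functions between products of base types and $\mathsf{bool}$. Such a model is a module with finite abstract types: its code can inspect their representation, while its clients cannot.

2.3. *Logical relations.*

We relate $k$ models, where $k$ is 1 or 2. In what follows, "set" and "map" mean $k$-tuples of these, and constructions are performed componentwise.

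A *frame* is a small category of *worlds* with a terminal object $1$, together with a functor to $\mathbf{Set}^k$ preserving that object. We use the same letter for a world or a morphism and for its image. The frame is *finite* if the category and all these sets are finite. A *relation* $P$ on $X$ gives, for each world $w$, a set $P(w)$ of maps $w\to X$, such that $x\rho\in P(w')$ whenever $x\in P(w)$ and $\rho:w'\to w$. These are the Kripke relations of varying arity of Jung and Tiuryn, or the objects of a subscone over presheaves.

For maps defined on a world, write
$$(f\cdot x)(z)=f(z)(x(z)),\qquad (m\mathbin{\gg\!=}f)(z)=f(z)^\dagger(m(z)).$$
Products of relations are taken world by world. The set $(P\Rightarrow Q)(w)$ consists of those $f$ such that $f\rho\cdot x\in Q(w')$ for all $\rho:w'\to w$ and $x\in P(w')$.

A *lifting* $\widetilde T$ sends relations on $X$ to relations on $TX$, in such a way that:

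- **(L1)** if $x\in P(w)$ then $\eta x\in\widetilde TP(w)$;
- **(L2)** if $m\in\widetilde TP(w)$ and $f\in(P\Rightarrow\widetilde TQ)(w)$ then $m\mathbin{\gg\!=}f\in\widetilde TQ(w)$;
- **(L3)** $\widetilde TP(w)$ is closed under the operations of $\Omega$, applied pointwise.

The first two conditions say that $\widetilde T$ is a strong monad on the subscone, lying over $T$. The construction of Goubault-Larrecq et al. (2008), with $T$ acting pointwise on presheaves, gives the *image lifting*
$$\widehat TP(w)=\{t(\eta x_1,\dots,\eta x_n)\mid t\text{ an }\Omega\text{-term},\ x_i\in P(w)\}.$$
Here (L2) holds because $t(\eta x_1,\dots,\eta x_n)\mathbin{\gg\!=}f=t(f\cdot x_1,\dots,f\cdot x_n)$.

A frame, a lifting, and relations $R_b$ and $R_{\mathsf{bool}}$ determine relations at all types: $R_1$ is full, and
$$R_{\sigma\times\tau}=R_\sigma\times R_\tau,\qquad R_{\sigma\to\tau}=R_\sigma\Rightarrow R_\tau,\qquad R_{T\tau}=\widetilde TR_\tau .$$
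The elements of $R_\tau(1)$ are called *invariant*. We say that $R$ is a *logical relation* if $\mathsf{tt}$, $\mathsf{ff}$ and the constants are invariant, and the conditional maps $R_{\mathsf{bool}}\times R_\tau\times R_\tau$ into $R_\tau$ for every $\tau$. It is *finite* if its frame is. For $k=2$ it is *observational* if $R_{T\mathsf{bool}}(1)$ contains only pairs $(m,m)$.

**Lemma 2.1 (Basic Lemma).** If $\Gamma\vdash M:\tau$ and $\gamma\in R_\Gamma(w)$, then $[\![M]\!]\gamma\in R_\tau(w)$.

This is the usual induction on $M$, in which (L1)–(L3) handle $\mathsf{val}$, $\mathsf{let}$ and the operations. So definable elements are invariant, and two models with an observational logical relation between them are equivalent.

2.4. *The dichotomy.*

**Theorem 2.2.** Let $T$ be a finite monad. For computational signatures and types, the following are equivalent.

1. $T$ has a cube term.
2. Between any two observationally equivalent finite models there is a finite observational logical relation.
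3. For every finite model and type $\tau$, there is a finite logical relation whose invariant elements of type $\tau$ are exactly the definable ones.
4. Observational equivalence of finite models is decidable.
5. Definability in finite models is decidable.

If they fail, observational equivalence is $\Pi^0_1$-complete, already for one base type and constants of order at most two.

**Theorem 2.3.** If $T$ is also affine, then (1) is equivalent to each of (2) and (4) restricted to program models. If (1) fails, equivalence of program models is $\Pi^0_1$-complete.

## 3. Lifting a Monad from Finitely Many Types

A finite logical relation still has a component at every type. We first show that finitely many components are enough.

Call a finite set $\mathcal S$ of types *adequate* if it is closed under subexpressions and contains $T\mathsf{bool}$, the base types, and the types of the constants.

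**Definition 3.1.** A *fragment* over an adequate set $\mathcal S$ is a frame with relations $R_\tau$ on $[\![\tau]\!]$, for $\tau\in\mathcal S$, such that:

- **(F1)** the clauses for $1$, $\times$ and $\to$ hold at the types of $\mathcal S$;
- **(F2)** for all $T\sigma,T\tau\in\mathcal S$, conditions (L1)–(L3) hold with $R_\sigma$, $R_{T\sigma}$, $R_{T\tau}$ in place of $P$, $\widetilde TP$, $\widetilde TQ$;
- **(F3)** $\mathsf{tt}$, $\mathsf{ff}$ and the constants are invariant, and the conditional preserves $R_\tau$ for $\tau\in\mathcal S$.

Every logical relation restricts to a fragment. For the converse we use $\top\top$-lifting (Lindley and Stark, 2005; Katsumata, 2005).

**Proposition 3.2.** Every fragment extends to a logical relation on the same frame.

*Proof.* Let $\widetilde TP(w)$ consist of those $m$ such that
$$m\rho\mathbin{\gg\!=}g\in R_{T\tau}(w')\quad\text{for all }T\tau\in\mathcal S,\ \rho:w'\to w,\ g\in(P\Rightarrow R_{T\tau})(w').$$
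This is a relation. Condition (L1) holds since $\eta x\rho\mathbin{\gg\!=}g=g\cdot x\rho$. Condition (L3) follows from (F2), since each $g(z)^\dagger$ is a homomorphism.

For (L2), take $m\in\widetilde TP(w)$, $f\in(P\Rightarrow\widetilde TQ)(w)$, $\rho:w'\to w$ and $g\in(Q\Rightarrow R_{T\tau})(w')$. Put $h(z)=g(z)^\dagger\circ f(\rho z)$. For $\rho':w''\to w'$ and $x\in P(w'')$ we have
$$h\rho'\cdot x=(f\rho\rho'\cdot x)\mathbin{\gg\!=}g\rho'\in R_{T\tau}(w'').$$
So $h\in(P\Rightarrow R_{T\tau})(w')$, and therefore $(m\mathbin{\gg\!=}f)\rho\mathbin{\gg\!=}g=m\rho\mathbin{\gg\!=}h$ lies in $R_{T\tau}(w')$.

Next, $\widetilde TR_\sigma=R_{T\sigma}$ whenever $T\sigma\in\mathcal S$. The inclusion from right to left is (F2). For the other, take $\tau=\sigma$, $\rho$ the identity, and $g$ constant with value $\eta$. With (F1), this shows that the relations induced by $\widetilde T$ agree with the given ones on $\mathcal S$.

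Finally, the conditional preserves every induced relation, by induction on types. Base types and $\mathsf{bool}$ are covered by (F3). The conditional commutes with projections and application, which settles products and arrows. It also commutes with $-\mathbin{\gg\!=}g$, which reduces the monadic case to (F3). ☐

**Corollary 3.3.** In Theorem 2.2, (2) implies (4) and (3) implies (5). The first implication also holds when both sides are restricted to program models.

*Proof.* A fragment on a finite frame is a finite object, and (F1)–(F3) are decidable for it. To decide equivalence, fix an adequate $\mathcal S$. Search in parallel for a distinguishing term and for a finite observational fragment over $\mathcal S$. By Proposition 3.2 and Lemma 2.1, at most one search succeeds. By (2), at least one does.

To decide whether $a\in[\![\tau]\!]$ is definable, take $\mathcal S$ containing $\tau$. Search in the same way for a term defining $a$, and for a finite fragment with $a\notin R_\tau(1)$. ☐

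## 4. Building Complete Relations from Cube Operations

Jung and Tiuryn take all typing contexts as worlds. They need contexts of unbounded length, because each abstraction adds a variable. We show that cube operations allow the contexts to be cut off at a finite length.

4.1. *Clonoids.*

A *minor* of $g:A^n\to B$ is a function $(a_1,\dots,a_r)\mapsto g(a_{i_1},\dots,a_{i_n})$. For a non-empty set $A$ and an algebra $B$, a *clonoid* is a set of functions $A^n\to B$, $n\ge1$, closed under minors and under pointwise application of the operations of $B$. We use the following result.

**Fact 4.1** (Aichinger and Mayr, 2016, Section 5). If $A$ is finite and $B$ is a finite algebra with a cube term, there is no infinite strictly descending chain of clonoids from $A$ to $B$.

It is stated there for edge terms. An algebra has an edge term if and only if it has a cube term (Berman et al., 2010, Theorem 2.12).

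4.2. *Definability is local.*

Fix $k$ finite models and an adequate set $\mathcal S$. Neither the signature nor $\mathcal S$ need be computational here. Contexts have their types in $\mathcal S$. Let $\mathrm{Def}(\Gamma,\tau)$ be the set of maps $[\![\Gamma]\!]\to[\![\tau]\!]$ defined in all $k$ models by one term.

A *renaming* $\rho:\Delta\to\Gamma$ chooses, for each variable of $\Gamma$, a variable of $\Delta$ of the same type. The choice need not be injective. It induces a map $[\![\Delta]\!]\to[\![\Gamma]\!]$. A context is *$N$-small* if it has at most $N$ variables of each type.

Say that a type $\theta$ *has a definable cube operation* if some term $z_1:\theta,\dots,z_n:\theta\vdash c:\theta$ induces a cube operation on the product of the $k$ components of $[\![\theta]\!]$.

**Lemma 4.2.** Suppose $\theta$ has a definable cube operation. For all sufficiently large $N$, the following holds for every $\Gamma$ and every $f:[\![\Gamma]\!]\to[\![\theta]\!]$. If $f\rho$ is definable for each renaming $\rho:\Delta\to\Gamma$ with $\Delta$ $N$-small, then $f$ is definable.

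*Proof.* The empty context is itself small. Since $\mathcal S$ has finitely many subsets, we may fix the non-empty set $J$ of types occurring in $\Gamma$.

Let $\Gamma_n$ have $n$ variables of each type in $J$. In model $i$ it denotes $G_i^n$, where $G_i=\prod_{\sigma\in J}[\![\sigma]\!]_i$. Put $A=\prod_iG_i$ and $B=\prod_i[\![\theta]\!]_i$, and regard $B$ as an algebra with the single operation $c$. A map $g:[\![\Gamma_n]\!]\to[\![\theta]\!]$ yields a function $g^\flat:A^n\to B$, the product of its components. As the $G_i$ are non-empty, $g^\flat$ determines $g$.

The set $\mathcal C=\{g^\flat\mid n\ge1,\ g\in\mathrm{Def}(\Gamma_n,\theta)\}$ is a clonoid, because terms are closed under renaming and under substitution into $c$. Let $\mathcal C_N$ be the set of all functions whose $N$-ary minors all lie in $\mathcal C$. Each $\mathcal C_N$ is a clonoid containing $\mathcal C$, and $\mathcal C_1\supseteq\mathcal C_2\supseteq\cdots$. An $n$-ary member of $\mathcal C_n$ lies in $\mathcal C$, so the chain has intersection $\mathcal C$. By Fact 4.1, $\mathcal C_N=\mathcal C$ for all large $N$.

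Take such an $N$, and let $f$ satisfy the hypothesis. For large $n$ there are renamings $\iota:\Gamma\to\Gamma_n$ and $\pi:\Gamma_n\to\Gamma$ with $\pi\iota=\mathrm{id}$. Each $N$-ary minor of $(f\pi)^\flat$ has the form $(f\pi\rho)^\flat$ for a renaming $\rho:\Gamma_N\to\Gamma_n$, and so lies in $\mathcal C$. Hence $(f\pi)^\flat\in\mathcal C$. So $f\pi$ is definable, and with it $f=f\pi\iota$. ☐

4.3. *The finite relation.*

Call $\theta\in\mathcal S$ a *target* if it is of the form $T\tau$, or is the codomain of an arrow type in $\mathcal S$.

**Theorem 4.3.** If every target has a definable cube operation, there is a finite logical relation whose invariant elements, at each type of $\mathcal S$, are exactly the meanings of closed terms.

*Proof.* Choose $N$ as in Lemma 4.2 for all targets at once. The worlds are the $N$-small contexts over a fixed finite stock of variables, the morphisms are the renamings, and the functor is $[\![-]\!]$. This frame is finite, and the empty context is terminal. For $\tau\in\mathcal S$ put $R_\tau(\Delta)=\mathrm{Def}(\Delta,\tau)$.

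We claim that, for each $\sigma\in\mathcal S$ and each target $\theta$,
$$(R_\sigma\Rightarrow R_\theta)(\Delta)=\mathrm{Def}(\Delta,\sigma\to\theta).\tag{4.1}$$
The inclusion from right to left holds by renaming and application. Conversely, let $f$ belong to the left-hand side, and let $f':[\![\Delta,x:\sigma]\!]\to[\![\theta]\!]$ be its uncurried form. The context $\Delta,x:\sigma$ need not be a world. However, a renaming from a world $\Delta'$ to it consists of a morphism $\rho:\Delta'\to\Delta$ and a variable $y:\sigma$ of $\Delta'$. Since $[\![y]\!]\in R_\sigma(\Delta')$, the composite of $f'$ with this renaming, namely $f\rho\cdot[\![y]\!]$, is definable. By Lemma 4.2, $f'$ is definable. Abstracting $x$ gives a term for $f$.

Equation (4.1) gives the arrow clause of (F1). With $\theta=T\tau$ it also gives the instance of (L2) in (F2), by forming a $\mathsf{let}$ term. The remaining conditions say that definable maps are closed under the other term constructors. So $R$ is a fragment, and Proposition 3.2 extends it. ☐

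To sum up, a complete finite logical relation is obtained from:

**(i)** finite models and an adequate set of types;
**(ii)** a definable cube operation at each target.

In Theorem 2.2 we can choose $\mathcal S$ to consist of computational types, and to contain any given one. All targets are then monadic, and a cube term of $T$ supplies (ii). Taking $k=2$ proves that (1) implies (2). Taking $k=1$ proves that (1) implies (3).

## 5. Undecidability without a Cube Term

In this section and the next, $T$ has no cube term. In particular $\mathcal V$ does not satisfy $x=y$, so $\eta$ is injective.

**Lemma 5.1.** For every $\Omega$-term $t(z_1,\dots,z_n)$ with $n\ge1$ there is an index $i$ such that, in every $TX$, the equation $t(\eta a_1,\dots,\eta a_n)=\eta a$ implies $a_i=a$.

*Proof.* Otherwise, for each $i$ there is such an equation with $a_i\ne a$. Substitute $x$ for $a$, and $y$ for all other elements of $X$. This gives an identity $t(u)=x$ with $u_i=y$, so $t$ is a cube term. ☐

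5.1. *Encoding a rewriting system.*

An instance of the *erasure problem* consists of a finite alphabet $\Sigma$ containing $0$ and $1$, and finitely many rules $\alpha\beta\to\gamma\delta$ with $\alpha,\beta,\gamma,\delta\in\Sigma$. An infinite word is *reachable* if it arises from $1000\cdots$ by finitely many rule applications. The instance is *positive* if $000\cdots$ is reachable. This problem is $\Sigma^0_1$-complete: such rules simulate a Turing machine on a one-way tape which, on halting, erases first its tape and then its head.

We shall run one test for each tape cell, and create markers for the cells by nested abstractions. This device comes from Urzyczyn (2009).

Let $\mathrm{Mk}=\{\mathsf{left},\mathsf{here},\mathsf{next},\mathsf{right}\}$, and let $K$ be the disjoint union of $\mathrm{Mk}$ and $\Sigma$. Define partial unary operations on $K$, undefined on $\Sigma$, by the following table.

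| | $\mathsf{left}$ | $\mathsf{here}$ | $\mathsf{next}$ | $\mathsf{right}$ |
|---|---|---|---|---|
| $s_0$ | $\mathsf{left}$ | $\mathsf{left}$ | $\mathsf{here}$ | $\mathsf{next}$ |
| $s_1$ | $\mathsf{left}$ | $\mathsf{left}$ | $\mathsf{here}$ | $\mathsf{right}$ |
| $\mathit{init}$ | undefined | $1$ | $0$ | $0$ |

For each rule $r=(\alpha\beta\to\gamma\delta)$ define a partial binary operation by
$$r(\mathsf{here},\alpha)=\gamma,\qquad r(\mathsf{next},\beta)=\delta,\qquad r(\mathsf{left},a)=r(\mathsf{right},a)=a\quad(a\in\Sigma).$$
Let $H=(\{1,2\}\times K)\cup\{*\}$. The operations act on $H$ within each copy of $K$. They return $*$ when they are undefined, when an argument is $*$, or when the arguments come from different copies.

Put $W=\{1,2\}\times\mathbb N$. Identify a word $u\in\Sigma^{\mathbb N}$ with the map $(\kappa,j)\mapsto(\kappa,u_j)$ from $W$ to $H$, and write $Z$ for the word $000\cdots$. For $i\ge0$ define $Y_i:W\to H$ by $Y_i(\kappa,j)=(\kappa,p)$, where $p$ is $\mathsf{left}$, $\mathsf{here}$, $\mathsf{next}$ or $\mathsf{right}$ according as $j<i$, $j=i$, $j=i+1$ or $j>i+1$. From the table:

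**(S)** the sequences $(Y_0(z),\dots,Y_n(z))$, $z\in W$, are exactly those that begin with a value of $Y_0$ and proceed by applying $s_0$ or $s_1$ at each step.

A map $h:W\to H$ is *spoiled* if $h(\kappa,j)\notin\{\kappa\}\times K$ for some $(\kappa,j)$. It is *legal* if it is spoiled, or is some $Y_i$, or is a reachable word. So $Z$ is legal exactly when the instance is positive. Every constant map is spoiled, which is the purpose of the two copies.

**Lemma 5.2.** Legal maps are closed under pointwise application of $\mathit{init}$ and of each $r$.

*Proof.* A spoiled argument gives a spoiled result. Among unspoiled legal arguments, $\mathit{init}(Y_0)$ is the initial word. If $u$ is reachable and $r$ applies to $u$ at position $i$, then $r(Y_i,u)$ is the rewritten word. Every other combination takes the value $*$ somewhere. ☐

5.2. *The two models.*

The signature has one base type $b$, and constants
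$$\begin{aligned}&\mathsf{init}:b\to Tb, &&\mathsf r:b\times b\to Tb\quad\text{(one for each rule)},\\ &\mathsf{all}:b\times(b\to Tb)\to Tb,\quad &&\mathsf{test}:(b\to Tb)\to T\mathsf{bool}.\end{aligned}$$
Both models interpret $b$ by $H$, and $\mathsf{init}$ and $\mathsf r$ by the operations above followed by $\eta$. In both,
$$\mathsf{all}(y,f)=\begin{cases}\eta(\kappa,0)&\text{if }y\in\{\kappa\}\times\mathrm{Mk}\text{ and }f(s_0y)=f(s_1y)=\eta(\kappa,0),\\ \eta(*)&\text{otherwise.}\end{cases}$$
Say that $f:H\to TH$ *passes* if $fY_0=\eta Z$. In the first model, $\mathsf{test}(f)$ is $\eta(\mathsf{tt})$ if $f$ passes and $\eta(\mathsf{ff})$ otherwise. In the second it is always $\eta(\mathsf{ff})$.

**Lemma 5.3.** If the instance is positive, there is a closed term $D:b\to Tb$, not containing $\mathsf{test}$, whose meaning passes.

*Proof.* Suppose the rules $r_1,\dots,r_q$, applied at positions $i_1,\dots,i_q\le n$, erase the initial word. Put
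$$E_n=\mathsf{let}\ u_0=\mathsf{init}\,y_0\ \mathsf{in}\ \mathsf{let}\ u_1=\mathsf r_1(y_{i_1},u_0)\ \mathsf{in}\cdots\mathsf{let}\ u_q=\mathsf r_q(y_{i_q},u_{q-1})\ \mathsf{in}\ \mathsf{val}\ u_q,$$
and $E_i=\mathsf{all}(y_i,\lambda y_{i+1}.E_{i+1})$ for $i<n$. For each $z\in W$, the term $E_i$ denotes $\eta Z(z)$ in the environment $y_l=Y_l(z)$, $l\le i$. For $i=n$ this is the given derivation. For smaller $i$ it follows by downward induction, using (S). Take $D=\lambda y_0.E_0$. ☐

So for a positive instance, the term $\mathsf{test}\,D$ distinguishes the models.

5.3. *An infinite logical relation.*

Consider the frame with two worlds, $1$ and $W$, whose morphisms are the identities and the constant maps. Sets and maps are the same in both components. Call a relation *diagonal* if its members have equal components, and write only one component in that case. We take the diagonal relations
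$$R_b(1)=H,\qquad R_b(W)=\{\text{legal maps}\},\qquad R_{\mathsf{bool}}(w)=\{\text{constant maps}\}.\tag{5.1}$$
The conditional then preserves every relation.

**Lemma 5.4.** If the instance is negative, (5.1) and the image lifting define an observational logical relation between the two models. No invariant element of type $b\to Tb$ passes.

*Proof.* The relations $R_{Tb}$ and $R_{T\mathsf{bool}}$ are diagonal. So is $R_{b\to Tb}$, because $R_b$ contains all constant maps. We first show that
$$\eta h\in R_{Tb}(W)\quad\text{implies that }h\text{ is legal}.\tag{5.2}$$
Write $\eta h=t(\eta h_1,\dots,\eta h_n)$ with each $h_l$ legal. By adding a dummy variable we may assume $n\ge1$. The index $i$ of Lemma 5.1 depends only on $t$. Hence $h(z)=h_i(z)$ for every $z$, which proves (5.2).

In particular $\eta Z\notin R_{Tb}(W)$. An invariant $f$ satisfies $fY_0\in R_{Tb}(W)$, so it does not pass.

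It remains to check the constants. At the world $1$ there is nothing to check for $\mathsf{init}$, $\mathsf r$ and $\mathsf{all}$, since $R_{Tb}(1)=TH$. At $W$, Lemma 5.2 deals with $\mathsf{init}$ and $\mathsf r$.

For $\mathsf{all}$, take $y\in R_b(W)$ and $f\in R_{b\to Tb}(W)$. The result is $\eta h$, where $h$ is either spoiled or equal to $Z$. Suppose $h=Z$. Then $y$ is unspoiled and its values are markers, so $y=Y_i$ for some $i$. By (S) and the definition of $\mathsf{all}$, we have $f\cdot Y_{i+1}=\eta Z$. This is impossible, as $f\cdot Y_{i+1}\in R_{Tb}(W)$. So $h$ is spoiled, hence legal.

For $\mathsf{test}$, take $f\in R_{b\to Tb}(w)$. Each $f(z)$ is invariant, because $z:1\to w$ is a morphism. So no $f(z)$ passes, and both models return the constant map $\eta(\mathsf{ff})$. ☐

*Proof of Theorem 2.2.* By Section 4 and Corollary 3.3, (1) ⇒ (2) ⇒ (4) and (1) ⇒ (3) ⇒ (5).

Suppose (1) fails. By Lemmas 5.3 and 5.4, the two models are equivalent exactly when the instance is negative. Inequivalence is semi-decidable, so equivalence is $\Pi^0_1$-complete and (4) fails. By the same lemmas, the instance is positive exactly when one of the finitely many passing functions is definable in the first model. So (5) fails too. ☐

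## 6. Undecidability for Programs

The constants $\mathsf{all}$ and $\mathsf{test}$ of Section 5 check whether a computation is free of effects. In general a program cannot do so. It can only run the computation, and the effects that occur may reveal a partial success to the client. Assuming that $T$ is affine, we now show how to hide partial successes.

6.1. *Following one branch of a computation.*

The set $\Omega$ has no nullary symbol, since otherwise $\mathcal V$ would satisfy $x=y$. We use the following result.

**Fact 6.1** (Marković et al., 2012). A finite idempotent algebra with no cube term has subalgebras $\emptyset\ne C\subsetneq B$ with this property: each basic operation $\omega$ has a coordinate $i$ such that $\omega(p_1,\dots,p_n)\in C$ whenever all $p_l\in B$ and $p_i\in C$.

Fix such $C$ and $B$ in the algebra $T\mathsf{bool}$. For $m\in TX$ and $x\in X$, write $m\triangleright x$ if $v^\dagger(m)\in C$ for every $v:X\to B$ with $v(x)\in C$. Then:

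- **(a)** $\eta x\triangleright x$;
- **(b)** if $m\triangleright x$ and $f(x)\triangleright y$, then $f^\dagger(m)\triangleright y$;
- **(c)** each $\Omega$-term $t$ has a coordinate $i$ such that $m_i\triangleright x$ implies $t(m_1,\dots,m_n)\triangleright x$;
- **(d)** for every $m$ there is an $x$ with $m\triangleright x$.

Property (a) is immediate. Property (b) follows from $v^\dagger f^\dagger=(v^\dagger f)^\dagger$, and (c) from Fact 6.1 by induction on $t$. Property (d) follows from (a) and (c).

6.2. *Hiding partial success.*

An element $m\in T\mathsf{bool}$ acts as a binary operation $m(p,q)$ on every algebra of $\mathcal V$, by substituting $p$ for $\mathsf{tt}$ and $q$ for $\mathsf{ff}$. Call $m$ *bad* if $m\triangleright\mathsf{ff}$, that is, if $m(B,C)\subseteq C$.

Let $\star$ be a new binary symbol, and let $F_m$ be the algebra $T\mathsf{bool}$ with $\star$ interpreted by $m$. For an expression $U$ built from $\eta(\mathsf{tt})$ and $\eta(\mathsf{ff})$ by $\Omega$ and $\star$, write $U[m]$ for its value in $F_m$. The function $m\mapsto U[m]$ is a program: read $p\star q$ as $\mathsf{let}\ x=m\ \mathsf{in}\ \mathsf{if}\ x\ \mathsf{then}\ p\ \mathsf{else}\ q$.

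**Lemma 6.2.** There are expressions $U$ and $V$ such that $U[m]=V[m]$ for every bad $m$, but $U[\eta\mathsf{tt}]\ne V[\eta\mathsf{tt}]$.

*Proof.* Let $Q$ be a subalgebra of a finite product of algebras $F_m$ with $m$ bad, and let $\emptyset\ne E\subsetneq Q$. Call the pair $(Q,E)$ *split* if, for all $p,q\in Q$:

- $q\in E$ implies $m(p,q)\in E$, for every bad $m$;
- $p\notin E$ implies $p\star q\notin E$.

We show by induction on the number of factors that no pair is split. With no factors, $Q$ has only one element. With one factor $F_m$, take $p\notin E$ and $q\in E$. Since $p\star q=m(p,q)$, the two conditions conflict.

With several factors, project onto the first. All operations, including $\star$, are idempotent. So each fibre of the projection is a subalgebra, and it embeds in the product of the remaining factors. If some fibre meets both $E$ and its complement, restricting to it gives a split pair with fewer factors. Otherwise $E$ is a union of fibres, and the images of $Q$ and $E$ form a split pair with one factor. Both cases are excluded by induction.

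Now suppose the lemma is false. Let $Q$ be the algebra of all tuples $(U[m])_{m\text{ bad}}$. Then $(U[m])_m\mapsto U[\eta\mathsf{tt}]$ is a well-defined homomorphism $\varphi:Q\to F_{\eta\mathsf{tt}}$, and in the latter algebra $\star$ is the first projection. Choose $v:\{\mathsf{tt},\mathsf{ff}\}\to B$ with $v(\mathsf{tt})\notin C$ and $v(\mathsf{ff})\in C$. Put $E=(v^\dagger\varphi)^{-1}(C)$. This set contains exactly one of the two generators of $Q$. The first condition holds because $v^\dagger\varphi$ preserves $\Omega$. The second holds because $\varphi(p\star q)=\varphi(p)$. So $(Q,E)$ is split, a contradiction. ☐

Fix such $U$ and $V$. There is a single boolean $e$ such that
$$U[m]\triangleright e\quad\text{for every bad }m.\tag{6.1}$$
This follows by induction on $U$, using (a) at a leaf, (c) at an operation of $\Omega$, and (b) with the second argument at $\star$.

6.3. *The two programs.*

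Keep the signature, $H$, $\mathsf{init}$ and $\mathsf r$ from Section 5.

The program $\mathsf{all}(y,f)$ runs $f(s_0y)$ and then $f(s_1y)$. It returns $(\kappa,0)$ if $y\in\{\kappa\}\times\mathrm{Mk}$ and both results are $(\kappa,0)$. Otherwise it returns $*$.

The program $\mathit{run}(f)$ runs $f$ in turn on the six values $(\kappa,p)$ of $Y_0$. It returns $\mathsf{tt}$ if each run returns the corresponding $(\kappa,0)$, and $\mathsf{ff}$ otherwise. The two models interpret $\mathsf{test}(f)$ by $U[\mathit{run}(f)]$ and $V[\mathit{run}(f)]$ respectively. Both are program models.

*Proof of Theorem 2.3.* By Section 4 and Corollary 3.3, it is enough to show that these models are equivalent exactly when the instance is negative.

If the instance is positive, the proof of Lemma 5.3 applies unchanged. It gives $\mathit{run}([\![D]\!])=\eta\mathsf{tt}$, so $\mathsf{test}\,D$ distinguishes the models.

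Suppose it is negative. We keep the frame and the relations (5.1), but change the lifting. Put $\widetilde TP(1)=\widehat TP(1)$. Let $m\in\widetilde TP(W)$ if both of the following hold:

- $m(z)\in\widehat TP(1)$ for every $z\in W$;
- there is $x\in P(W)$, called a *witness*, such that $m(z)\triangleright x(z)$ in the first component, for every $z\in W$.

This is closed under constant maps, by (a) and (c). Conditions (L1) and (L3) follow from the same two properties. For (L2), the requirements at single points are proved as for $\widehat T$. If $x$ is a witness for $m$ and $y$ is one for $f\cdot x$, then $y$ is a witness for $m\mathbin{\gg\!=}f$, by (b). So $\widetilde T$ is a lifting.

As before, $R_{Tb}$, $R_{T\mathsf{bool}}$ and $R_{b\to Tb}$ are diagonal, and the first two are the full diagonal at the world $1$. So for each constant we must check that the two models agree on related arguments, and that the result has a witness at $W$. For $\mathsf{init}$ and $\mathsf r$ this is Lemma 5.2.

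For $\mathsf{all}$, the models agree by definition. Take $y\in R_b(W)$ and $f\in R_{b\to Tb}(W)$. It is enough to find one point $z=(\kappa,j)$ and one value $a\notin\{\kappa\}\times K$ with $\mathsf{all}(y(z),f(z))\triangleright a$. By (d), this choice extends to a spoiled witness. There are two cases.

- If $y$ is none of the $Y_i$, choose $z=(\kappa,j)$ with $y(z)\notin\{\kappa\}\times\mathrm{Mk}$. Whatever the two calls return, the result lies outside $\{\kappa\}\times K$. Properties (a), (b) and (d) give the required $a$.
- If $y=Y_i$, let $h$ be a witness for $f\cdot Y_{i+1}$. Since $h$ is legal and $Z$ is not, $h(z)\ne Z(z)$ for some $z$. By (S), one of the two calls made at $z$ is $f(z)(Y_{i+1}(z))$, and this is $\triangleright$-related to $h(z)$. Applying (d) to the other call, and then (a) and (b), gives $\mathsf{all}(y(z),f(z))\triangleright *$.

For $\mathsf{test}$, take $f\in R_{b\to Tb}(w)$ and $z\in w$. Then $f(z)$ is invariant, so $f(z)Y_0$ has a legal witness. This witness differs from $Z$ at some point, so $\mathit{run}(f(z))\triangleright\mathsf{ff}$ by (a), (b) and (d). By Lemma 6.2 the two models agree at $f(z)$. By (6.1), the constant map $e$ is a witness for the result.

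We have an observational logical relation, so the models are equivalent. ☐

## 7. Examples

7.1. *Some finite monads.*

| Monad | Cube term |
|---|---|
| identity, lift, exceptions, output in a finite monoid | none |
| finite state, read-only finite state | none |
| finite powerset, non-empty finite powerset | none |
| linear or affine combinations over a finite ring | $x-y+z$ |
| alternation (free distributive lattices) | $(x\wedge y)\vee(y\wedge z)\vee(x\wedge z)$ |
| continuations $\mathcal R^{\mathcal R^X}$, with $\mathcal R$ finite | a majority operation on answers |

In the last row $X$ is finite and $\Omega$ generates all operations on $\mathcal R$.

For the first three rows, each term $t$ has a coordinate that must carry $x$ in any identity $t(u)=x$. In the first row this is the only variable occurring in $t$. In the second it is the variable returned from a fixed initial state. In the third it is any variable occurring in $t$. A term without variables satisfies no such identity.

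The identity, read-only state and non-empty powerset monads are affine, so equivalence is undecidable for them even between program models. Thus one kind of non-deterministic choice gives an undecidable problem, while angelic and demonic choice together give a decidable one.

7.2. *Lambda-definability over finite algebras.*

Consider the simply typed calculus with products and one base type $o$. Interpret it in the full type hierarchy over a finite algebra $A$, with a constant for each of the finitely many operations of $A$.

**Corollary 7.1.** If $A$ has a cube term, definability over $A$ is decidable, even after adding finitely many constants of any types. Moreover, definability is decidable uniformly over the finite members of the variety generated by $A$ if and only if $A$ has a cube term.

*Proof.* A definable cube operation at $o$ extends pointwise to all types. Sections 3 and 4 then apply with $\mathsf{bool}$ and $T$ deleted, and give one algorithm for all algebras with a cube term.

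For the converse, let $T$ be the monad of the variety, and interpret $o$ by the finite algebra $TH$ of Section 5. Regard $\mathsf{init}$, $\mathsf r$ and $\mathsf{all}$ from that section as elements of types $o\to o$, $o\times o\to o$ and $o\times(o\to o)\to o$. They read an argument $\eta h$ as $h$ and a function $f$ as $f\eta$. They return $\eta(*)$ if an argument of type $o$ is not in the image of $\eta$.

Take $k=1$ and $R_o=\widehat TR_b$. Suppose one of these elements, applied to related arguments, gives $\eta h$ with $h$ unspoiled. By (5.2), its arguments of type $o$ are then of the form $\eta y$ with $y$ legal. So the proofs of Lemmas 5.3 and 5.4 apply. The instance is positive exactly when some $f:o\to o$ with $f\eta Y_0=\eta Z$ is definable from these elements. Abstracting over them turns this into finitely many definability questions. ☐

The first assertion covers all finite groups, quasigroups, rings, modules and lattices. For instance, definability over $\{0,1\}$ is decidable at all types once exclusive-or is a constant.

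7.3. *Output in a finite group.*

Theorem 4.3 can apply to particular signatures even when $T$ has no cube term. Let $TX=G\times X$ for a finite group $G$, and suppose there are no base types besides $\mathsf{bool}$.

Every type then has a definable Mal'cev operation. At $\mathsf{bool}$ it is $x\oplus y\oplus z$, and it passes to products and arrows. Given such an operation $c$ at $\tau$, define one at $T\tau$ as follows: run the first argument once, the second $2|G|-1$ times and the third once, and apply $c$ to the three values. This sends $(g_1,x),(g_2,y),(g_3,z)$ to $(g_1g_2^{-1}g_3,c(x,y,z))$.

By Theorem 4.3 and the algorithm of Corollary 3.3, contextual equivalence and definability are decidable at every type for boolean programs with output in a finite group.

7.4. *The lifting must be allowed to vary.*

The image lifting alone does not give Theorem 2.2. Take the monad of distributive lattices, and a base type $b$ with two elements and no constants. Let $d:Tb\to Tb$ exchange $\wedge$ and $\vee$. Then $d$ is invariant for the image lifting on every frame, since it sends $t(\eta x_1,\dots,\eta x_n)$ to the dual term in the same $x_i$.

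However, $d$ reverses the order, while definable functions are monotone. To see the latter, apply Proposition 3.2 to a frame with worlds $1$ and $\{0,1\}$, and no morphisms except the identities and $\{0,1\}\to1$. Take constant maps at $b$ and $\mathsf{bool}$, and monotone maps at $Tb$ and $T\mathsf{bool}$.

7.5. *Theorem 2.3 fails for some non-affine monads.*

Let $\Omega=\{+_1,+_2\}$. Let $A_i$ be $\mathbb Z/2$, with $+_i$ interpreted as addition and the other symbol as the zero function. Let $T$ be the monad of the variety generated by $A_1\times A_2$. Every term other than a variable vanishes in $A_1$ or in $A_2$, so $T$ has no cube term. The monad $T_i$ of the variety generated by $A_i$ does have one.

In a program model, the meaning of a closed term of type $T\mathsf{bool}$ is preserved by the quotient maps $T\to T_i$ (Katsumata, 2013). These two maps are jointly injective. So two program models are equivalent over $T$ exactly when their programs are equivalent over both $T_1$ and $T_2$, and this is decidable.

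## 8. Related work

Plotkin (1980) introduced logical relations as a test for definability, and Loader (2001a) refuted the conjecture that definability in finite models is decidable. Theorem 2.2 extends that negative result to every finite monad without a cube term, and shows that it extends no further. We know of no earlier connection between lambda-definability and cube terms.

The notion of lifting and the image lifting are those of Goubault-Larrecq et al. (2008). Lasota et al. (2006) study ordinary binary relations with the image lifting, at first-order types. We allow Kripke relations and other liftings, and treat all orders. Completeness at all types without a finiteness requirement is known for relations of varying arity (Jung and Tiuryn, 1993), pre-logical relations (Honsell and Sannella, 2002), and lax logical relations with name creation (Goubault-Larrecq et al., 2004). Varying arity has been combined with $\top\top$-constructions for sums (Katsumata, 2008) and for fully abstract models of effects (Kammar et al., 2022). These results give no finite frames or decision procedures.

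Cube terms characterize the finite algebras whose powers have few subalgebras (Berman et al., 2010). Fact 4.1 generalizes the theorem that such algebras are finitely related (Aichinger et al., 2014). Our use of it is to show that abstraction survives truncation of the Jung–Tiuryn frame. The induction on factors in Lemma 6.2 adapts a standard argument about products of idempotent algebras; see Kearnes and Szendrei (2017, Lemma 3.4).

The markers of Section 5 descend from Urzyczyn (2009), and two-letter rewriting is used in a similar way by Dudenhefner (2026). The additional work here is to make the encoding withstand arbitrary effects and nested calls of the test. Our reductions rely on an abstract base type, so they are separate from the undecidability of finitary PCF (Loader, 2001b), which has only booleans.

## 9. Conclusions

For a finite monad, one decidable equational condition determines whether finite logical relations are complete, and whether observational equivalence and definability are decidable. For affine monads the same condition governs the equivalence of programs with abstract types.

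Three questions remain. Fact 4.1 gives no bound on $N$, so we have no complexity bound for the decision procedure. For program models over non-affine monads, a cube term is sufficient for decidability but not necessary, and we do not know the exact criterion. Finally, probability and name creation are not finite monads in our sense, and are not covered.
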